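\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\epsilon{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\medskip\textit{Step #1.}}
\allowdisplaybreaks
\begin{document}
\title{\textbf{Universal lower bounds for the speeds of pulsating travelling fronts in three-dimensional periodic flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.} We study the speed $c_M(e)$ of the pulsating fronts of
$$u_t=\Delta u+M\,q(x)\cdot\nabla u+f(u),\qquad t\in\R,\ x\in\R^3,$$
when the amplitude $M$ is large. The flow $q$ is periodic, incompressible and possibly chaotic, and $f$ is of ``combustion'', ``ZFK'' or ``KPP'' type. We prove that every flow without stagnation points accelerates fronts at a polynomial rate: the volume of the spreading shape is at least of order $M^{1/8}/\log^2M$. Next, a single ballistic trajectory which keeps away from stagnation points forces $c_M(e)\gtrsim M^{1/8}/\log M$. If the flow is smooth and this trajectory is periodic, then $c_M(e)\gtrsim M^{1/4}$, whatever its stability type. The exponent $1/4$ is optimal, and from dimension four on such a trajectory forces no power of $M$.

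\tableofcontents

\section{Introduction and main results}
\subsection{The periodic framework and the known results}

We consider the equation
\begin{equation}\label{eq}
u_t=\Delta u+M\,q(x)\cdot\nabla u+f(u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
with $M\geq2$. Except in Theorem \ref{thmD} and its proof, our results are set in dimension $N=3$. We write $\T^N=\R^N/\Z^N$, and we assume that
\begin{equation}\label{cq}
q\in C^2(\T^N;\R^N),\qquad \nabla\cdot q=0,\qquad \int_{\T^N}q=0 .
\end{equation}
The flow of $\dot X=q(X)$ in $\R^N$ is denoted by $X_t$. The nonlinearity is Lipschitz-continuous and, for some $\theta\in[0,1)$,
\begin{equation}\label{cf}
f>0\hbox{ in }(\theta,1),\qquad f=0\hbox{ elsewhere},\qquad f\hbox{ is non-increasing near }1 .
\end{equation}
It is of ``combustion'' type if $\theta>0$. If $\theta=0$, we also ask that $f\in C^{1,\delta}([0,1])$ for some $\delta>0$, and $f$ is of ``ZFK'' type. This includes the ``KPP'' case $f(u)\leq f'(0)u$.

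\begin{defin}
Let $e$ be a unit vector. A pulsating front with speed $c>0$ in the direction $-e$ is a classical solution $u=\varphi(x\cdot e+ct,x)$ of (\ref{eq}), where $0\leq\varphi\leq1$ is periodic in $x$, and $\varphi(-\infty,\cdot)=0$, $\varphi(+\infty,\cdot)=1$ uniformly.
\end{defin}

\begin{thm}[Berestycki, Hamel \cite{BH}]
In the combustion case, fronts exist for exactly one speed $c_M(e)>0$, and they are increasing in $t$. In the ZFK case, fronts which increase in $t$ exist exactly for the speeds in a half-line $[c_M(e),+\infty)$, with $c_M(e)>0$.
\end{thm}

The speeds determine the spreading shape
$$\mathcal W_M=\{x\in\R^N:\ -x\cdot e\leq c_M(e)\hbox{ for all unit vectors }e\}.$$
A large enough localized flame occupies approximately $t\,\mathcal W_M$ at time $t$ (see \cite{Rossi,Wein}). El Smaily \cite{ES} proved that, for both types of nonlinearity,
\begin{equation}\label{minmax}
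c_M(e)=\min_\varphi\ \sup_{s,x}\ \frac{(\nabla_x+e\partial_s)^2\varphi+Mq\cdot(\nabla_x+e\partial_s)\varphi+f(\varphi)}{\partial_s\varphi},
\end{equation}
where $\varphi$ ranges over a class of profiles with $\partial_s\varphi>0$ which does not depend on $f$. In particular, $c_M(e)$ is non-decreasing with respect to $f$. In the KPP case, Berestycki, Hamel and Nadirashvili \cite{BHN} proved that
\begin{equation}\label{kpp}
c_M(e)=\min_{\lambda>0}\frac{k(\lambda)}{\lambda},
\end{equation}
where $k(\lambda)$ is the number for which $\Delta\psi+Mq\cdot\nabla\psi+f'(0)\psi=k(\lambda)\psi$ has a positive solution with $e^{-\lambda x\cdot e}\psi$ periodic.

These formul{\ae} are exact, but the growth of $c_M$ cannot be read from them. In the plane, this growth is well understood. It is linear along open channels \cite{KR}. For cellular flows it is of order $M^{1/4}$, as predicted by Audoly, Berestycki and Pomeau \cite{ABP} and proved by Novikov and Ryzhik \cite{NR} in the KPP case and by Zlato\v{s} \cite{Z2} in general.

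Much less is known in space, where streamlines are no longer level curves of a stream function. For KPP nonlinearities, Ryzhik and Zlato\v{s} \cite{RZ} showed that $c_M(e)\to+\infty$ if $q\cdot\nabla\chi=q\cdot e$ has no solution in $H^1(\T^N)$. Their compactness argument gives no rate. The limit of $c_M(e)/M$ is known in the KPP case (Zlato\v{s} \cite{Z1}; see also El Smaily, Kirsch \cite{EK}), and it can be positive only if a set of trajectories of positive volume is ballistic. Here a trajectory is called \emph{ballistic} in the direction $e$ if
$$\limsup_{t\to+\infty}|X_t(x)\cdot e|/t>0 .$$
For the inviscid G-equation, in contrast, one trajectory moving linearly in the direction of propagation already gives a linear speed-up. Xin and Yu \cite{XY} proved this, and observed that the KPP speed may then be sublinear when $N=3$; see also \cite{XYZ}. Intermediate powers of $M$ have been observed numerically in chaotic flows \cite{LWXZ}.

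\subsection{Main results}

Our first result needs no information on the trajectories.

\begin{thm}\label{thmA}
Let $N=3$, assume (\ref{cq}) and (\ref{cf}), and suppose that $|q|\geq m>0$ everywhere. There is a constant $C$, depending only on $f$, $m$ and $\|q\|_{C^2}$, such that for all $M\geq2$ and every orthonormal basis $(e_1,e_2,e_3)$,
\begin{equation}\label{mainA}
|\mathcal W_M|\geq\frac{M^{1/8}}{C\log^2M}\qquad\hbox{and}\qquad c_M(e_1)\,c_M(e_2)\,c_M(e_3)\geq\frac{M^{1/8}}{C\log^2M}.
\end{equation}
\end{thm}

The second result bounds the speed of the front by the displacement of any one particle. The flow may now vanish elsewhere.

\begin{thm}\label{thmB}
Let $N=3$ and assume (\ref{cq}) and (\ref{cf}). If $|q(X_t(x))|\geq m>0$ for $0\leq t\leq T$, then for all $M\geq2$ and all unit vectors $e$,
\begin{equation}\label{mainB}
c_M(e)\geq\frac{|(X_T(x)-x)\cdot e|}{C\,(1+M^{-1/8}T)\log M},
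\end{equation}
where $C$ depends only on $f$, $m$ and $\|q\|_{C^2}$. In particular, if a trajectory along which $\inf|q|>0$ is ballistic in the direction $e$, then $c_M(e)\geq M^{1/8}/(C'\log M)$ with $C'$ independent of $M$.
\end{thm}

For periodic trajectories we reach the optimal order. No non-degeneracy is assumed.

\begin{thm}\label{thmC}
Let $N=3$, assume (\ref{cq}) and (\ref{cf}), and let $q\in C^\infty$. Suppose that $X_T(x_0)=x_0+\mathbf k$ for some $x_0\in\R^3$, $T>0$ and $\mathbf k\in\Z^3$ with $\mathbf k\cdot e\neq0$. There is $C>0$ such that
\begin{equation}\label{mainC}
c_M(e)\geq C^{-1}M^{1/4}\qquad\hbox{for all }M\geq2 .
\end{equation}
If the orbit is not hyperbolic, then also $c_M(e)\geq M^{7/24}/(C\log M)$.
\end{thm}

\begin{thm}\label{thmD}
For every $N\geq3$ there is a smooth flow satisfying (\ref{cq}) which has a hyperbolic periodic orbit, ballistic in the direction $e=(1,0,\dots,0)$, and such that for every $f$ as above and all large $M$,
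$$c_M(e)\leq CM^{1/4}\ \hbox{ if }N=3,\qquad c_M(e)\leq C\log M\ \hbox{ if }N=4,\qquad c_M(e)\leq C\ \hbox{ if }N\geq5 .$$
\end{thm}

Thus, in three dimensions, the rate of planar cellular flows is exactly the slowest one compatible with a ballistic periodic orbit. We know of no earlier rate for three-dimensional flows which does not rely on a tube of ballistic trajectories or on a special structure of $q$. Orbits as in Theorem \ref{thmC} were constructed for the ABC flow in \cite{XYZ}, and located by numerical shooting for the Kolmogorov flow in \cite{KLX}.

\begin{remark}\label{remD}\rm
The effective diffusivity is $\mathcal D_M(e)=\int_{\T^3}|\nabla\Phi|^2$, where $\Delta\Phi+Mq\cdot\nabla\Phi=0$ and $\Phi-x\cdot e$ is periodic. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} remain true with $\sqrt{\mathcal D_M(e)}$ in place of $c_M(e)$; see Remark \ref{remPhi}.
\end{remark}

\begin{remark}\rm
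We do not claim that the exponent $1/8$ is optimal, and we do not know whether Theorem \ref{thmA} extends to flows with isolated stagnation points. Some assumption is needed in that theorem, and the speed-up may occur along one axis only; see Remark \ref{remlast}.
\end{remark}

The proofs go as follows. A slow front produces a function $\Theta=x\cdot e+\chi$, with $\chi$ periodic, which has small energy and is almost constant along the flow. The main point is that, in dimension three, such a function is almost constant along \emph{every} trajectory, and not only along most of them, once its value is understood as a suitable local average. This gives Theorem \ref{thmB}. Two such functions have common level curves which cross the cell and almost follow the flow. A third one cannot be almost constant along these curves, and this gives Theorem \ref{thmA}.

Several ingredients come from earlier work. The energy identities and the Poincar\'e alternative in Section \ref{tools} follow Zlato\v{s} \cite{Z2}. Lemma \ref{key} is a quantitative form of Hopf's argument in ergodic theory, carried out on Bowen balls. The energy (\ref{energy}) is that of heat conduction along magnetic lines \cite{RR}. The use of a null Lagrangian is classical in homogenization, and boundary layer test functions for planar flows appear in \cite{FP,KR}.

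\section{Main tools: averaging in time and a lemma on linear maps}\label{tools}

We put $\epsilon=M^{-1/2}$, and we denote by $\av{\phi}{S}$ the mean value of $\phi$ on $S$. If $U\subset\R^2$ is a disc or a square and $S\subset U$ is measurable, the inequalities of Trudinger and Jensen give
\begin{equation}\label{trud}
|\av{\phi}{S}-\av{\phi}{U}|\leq C\sqrt{\log(2|U|/|S|)}\;\|\nabla\phi\|_{L^2(U)} .
\end{equation}

Every ZFK nonlinearity lies above a combustion one, obtained by a cut-off near $0$. By (\ref{minmax}), it is therefore enough to prove the lower bounds when $\theta>0$. We assume this in Sections \ref{tools}, \ref{general} and \ref{periodic}.

\subsection{From a front to an almost first integral}

We call $\Theta$ \emph{admissible} for $p\in\R^3$ if $\Theta=p\cdot x+\chi$ with $\chi\in C^2(\T^3)$, and we set
\begin{equation}\label{energy}
\E(\Theta)=\int_{\T^3}|\nabla\Theta|^2+M(q\cdot\nabla\Theta)^2\ \geq\ |p|^2+\|\nabla\chi\|_2^2 .
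\end{equation}

\begin{prop}\label{front}
Let $c=c_M(e)$. There is a function $\Theta$, admissible for $e$, such that

{\rm(i)} $\E(\Theta)\leq Cc^2\log M$;

{\rm(ii)} $|\nabla\Theta|\leq c\,ZG$ for some periodic $Z,G\geq0$ with $\|Z\|_{H^1(\T^3)}+\|G\|_{L^2(\T^3)}\leq C$;

{\rm(iii)} $\|\Delta\Theta+Mq\cdot\nabla\Theta\|_{L^1(\T^3)}\leq Cc$.

\noindent The constant depends only on $f$ and $\|q\|_{C^1}$. In particular $1\leq\|\nabla\Theta\|_{L^1(\T^3)}\leq Cc$.
\end{prop}

\noindent\textbf{Proof.} Let $u$ be the front. We write $\iint$ for the integral over $t\in\R$ and over a unit cube with sides parallel to the axes. For functions of the form $y(x\cdot e+ct,x)$ with $y$ periodic in $x$, it does not depend on the cube.

\step{1: integral bounds} Let $Y$ be a vector field of this form, with uniform limits $Y_\pm(x)$ as $s=x\cdot e+ct\to\pm\infty$. Integration in the variables $(s,x)$ gives
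$$\iint\nabla\cdot Y=\frac1c\int_{\T^3}(Y_+-Y_-)\cdot e .$$
By parabolic estimates, $\nabla u\to0$ as $s\to\pm\infty$. Taking $Y=\nabla u+Mqu$ and $Y=u\nabla u+Mqu^2/2$, and using (\ref{cq}), we get
$$\iint f(u)=1,\qquad \iint|\nabla u|^2=\iint uf(u)-\frac12\leq\frac12 .$$
Define $v(t,x)=\int_0^1u(t+s,x)\,ds$. This function increases in $t$, satisfies $\iint|\nabla v|^2\leq1/2$, and solves at each time the stationary equation
\begin{equation}\label{v}
\Delta v+Mq\cdot\nabla v=h:=u(t+1,\cdot)-u(t,\cdot)-\int_0^1f(u(t+s,\cdot))\,ds .
\end{equation}
We have $|h|\leq C$ and $\iint|h|\leq2$. Multiply (\ref{v}) by $q\cdot\nabla v$ and use
\begin{equation}\label{rellich}
(q\cdot\nabla v)\Delta v=\nabla\cdot\Big((q\cdot\nabla v)\nabla v-\frac12|\nabla v|^2q\Big)-\sum_{i,j}\partial_iq_j\,\partial_iv\,\partial_jv .
\end{equation}
This yields
\begin{equation}\label{stream}
M\iint(q\cdot\nabla v)^2\leq C\iint\big(h^2+|\nabla v|^2\big)\leq C .
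\end{equation}

\step{2: two pointwise facts} First, $|\nabla v|\leq C/\epsilon$. Indeed, fix $t$ and $x_0$, let $\xi(s)=X_{-s}(x_0)$, and put $V(s,y)=v(t,\xi(s)+\epsilon y)$. Then
$$V_s-\Delta_yV=\frac{q(\xi+\epsilon y)-q(\xi)}{\epsilon}\cdot\nabla_yV-\epsilon^2h .$$
The drift is bounded for $|y|\leq1$, and $0\leq V\leq1$. The interior parabolic estimate gives $|\nabla_yV(0,0)|\leq C$.

Second, if $v(t,\cdot)$ is equal to a constant $a$ on the boundary of a bounded open set $\omega$, then
\begin{equation}\label{stamp}
|v(t,\cdot)-a|\leq C\|h\|_\infty|\omega|^{2/3}\quad\hbox{in }\omega .
\end{equation}
This is Stampacchia's estimate. Its constant does not depend on $Mq$, because the drift disappears when (\ref{v}) is tested against truncations of $v-a$.

\step{3: the time spent in the reaction zone} Let $d=(1-\theta)/11$, $a=\theta+5d$ and $b=1-5d$. Set
$$\tau(x)=|\{t:\ a\leq v(t,x)\leq b\}|,\qquad \tau_0(x)=|\{t:\ \theta+d\leq v(t,x)\leq1-d\}| .$$
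Since $u(t,x)\leq v(t,x)\leq u(t+1,x)$, the number $\tau_0(x)$ exceeds by at most $1$ the time which $u(\cdot,x)$ spends in $[\theta+d,1-d]$. As $\iint f(u)=1$, we get $\int_{\T^3}\tau\leq\int_{\T^3}\tau_0\leq C$. We claim that
\begin{equation}\label{tau}
\sup\tau\leq C\log M .
\end{equation}

Let $v(t,x_0)\in[a,b]$, and let $Q$ be the unit cube centred at $x_0$. By (\ref{stamp}), there is a fixed $\rho\in(0,1/4)$ such that the component of $\{v(t,\cdot)>a-d\}$ containing $x_0$ is not contained in $B_\rho(x_0)$. So a path on which $v>a-d$ joins $x_0$ to $\partial B_\rho(x_0)$. Its projection on some coordinate axis covers an interval of length $\rho/2$. By the gradient bound, each of the corresponding plane sections of $Q$ contains a disc of radius $\epsilon/C$ on which $v\geq a-2d$. We apply (\ref{trud}) in these sections, average over them, and use the Poincar\'e inequality in $Q$. We obtain
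$$\av{v(t,\cdot)}{Q}\geq a-2d-C\sqrt{\log M}\,\|\nabla v(t,\cdot)\|_{L^2(Q)} .$$
The symmetric upper bound holds with $b+2d$. Consequently, either $\|\nabla v(t,\cdot)\|^2_{L^2(Q)}\geq1/(C\log M)$, or the mean value lies in $[a-3d,b+3d]$ and, by the Poincar\'e inequality, $v(t,\cdot)\in[\theta+d,1-d]$ on half of $Q$. Integrating in $t$ gives
$$\tau(x_0)\leq C\log M\iint|\nabla v|^2+2\int_{\T^3}\tau_0 ,$$
which is (\ref{tau}).

\step{4: the function $\Theta$} Fix a smooth non-decreasing $g$, equal to $0$ on $[0,a]$ and to $1$ on $[b,1]$. Define
$$\Theta(x)=c\int_\R\big(g(v(t,x))-\mathbf 1_{\{t>0\}}\big)\,dt .$$
The integrand is compactly supported in $t$, locally uniformly in $x$. Since $v(t,x+\mathbf k)=v(t+\mathbf k\cdot e/c,x)$ for $\mathbf k\in\Z^3$, the function $\Theta$ is admissible for $e$. Let
$$Z^2=\int_\R g'(v)^2\,dt\leq C\tau,\qquad G^2=\int_\R|\nabla v|^2\,dt .$$
The Cauchy--Schwarz inequality gives $|\nabla\Theta|\leq cZG$ and $|\nabla Z|\leq CG$, whence (ii). It also gives $(q\cdot\nabla\Theta)^2\leq c^2Z^2\int_\R(q\cdot\nabla v)^2dt$, so that (i) follows from (\ref{stream}) and (\ref{tau}). Finally,
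$$\Delta\Theta+Mq\cdot\nabla\Theta=c\int_\R\big(g'(v)h+g''(v)|\nabla v|^2\big)\,dt ,$$
which proves (iii). \hfill$\Box$

\begin{remark}\label{remPhi}\rm
By (\ref{rellich}), the function $\Phi$ of Remark \ref{remD} satisfies (i)--(iii) with $c=\sqrt{\mathcal D_M(e)}$ and $Z=1$. From now on, the front is used only through these three properties.
\end{remark}

\subsection{Functions which are almost invariant under area-preserving linear maps}

In the next lemma, $B$ is the open unit disc of $\R^2$. Nothing is assumed on the growth of the products of the matrices.

\begin{lemm}\label{key}
For every $\Lambda\geq1$ there are $K,\delta_*>0$ with the following property. Let $L_0,\dots,L_{n-1}$ be $2\times2$ matrices with $|\det L_j|=1$ and $\|L_j\|\leq\Lambda$. Let $\phi_0,\dots,\phi_n\in H^1(B)$ satisfy $\|\nabla\phi_j\|_{L^2(B)}\leq1$, and put
$$\delta_j=\|\phi_{j+1}\circ L_j-\phi_j\|_{L^2(B\cap L_j^{-1}B)} .$$
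Then, for all $\delta\in(0,\delta_*]$,
\begin{equation}\label{keyeq}
|\av{\phi_n}{B}-\av{\phi_0}{B}|\leq K\Big(\sqrt{\log(1/\delta)}+n\sqrt\delta+\frac{\log(1/\delta)}{\sqrt\delta}\sum_j\delta_j\Big).
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} We take $\delta_*=\pi/(128\Lambda^4)$. Let $A_0=\mathrm{Id}$, $A_j=L_{j-1}\cdots L_0$, $E_j=A_j^{-1}B$ and $\psi_j=\phi_j\circ A_j$. For an interval $I\subset\{0,\dots,n\}$, put
$$E_I=\bigcap_{j\in I}E_j,\qquad \Delta_I=\sum_{\{j,j+1\}\subset I}\delta_j .$$
The set $E_I$ is convex and symmetric, and
\begin{equation}\label{transport}
\|\psi_i-\psi_j\|_{L^2(E_I)}\leq\Delta_I\qquad\hbox{for }i,j\in I .
\end{equation}
Since $\|L_j^{-1}\|=\|L_j\|$, adding one index at either end of $I$ divides $|E_I|$ by at most $\Lambda^2$.

\step{1: the oscillation on $E_I$ is small} We claim that, if $|E_I|\leq\pi/8$ and $j\in I$, there is a number $\mu$ such that
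\begin{equation}\label{osc}
\|\psi_j-\mu\|_{L^2(\frac18E_I)}\leq K\big(|E_I|+\Delta_I\big).
\end{equation}
By John's theorem, after a linear change of variables of determinant one, $B_r\subset E_I\subset B_{\sqrt2r}$ with $r^2\leq1/8$. For $i\in I$, the ellipse $E_i$ has semi-axes $\alpha_i$ and $1/\alpha_i$, where $r\leq\alpha_i\leq1$. Let $v_i$ be a unit vector along its long axis. Then
$$|A_iz|^2=\alpha_i^2(z\cdot v_i)^2+\alpha_i^{-2}(z\cdot v_i^\perp)^2,\qquad \|\partial_{v_i}\psi_i\|_{L^2(E_i)}\leq\alpha_i .$$
If $w$ is a unit vector, then $2rw\notin E_I$. So, for some $i\in I$, we have $1\leq4r^2+4r^2\alpha_i^{-2}(w\cdot v_i^\perp)^2$, and therefore
$$\alpha_i\leq\sqrt8\,r,\qquad |w\cdot v_i^\perp|\geq1/\sqrt8 .$$
Let $i_1$ be such an index for an arbitrary $w$, and let $i_2$ be one for $w=v_{i_1}$. The parallelogram
$$P=\{s_1v_{i_1}+s_2v_{i_2}:\ |s_1|,|s_2|<r/2\}$$
satisfies $\frac18E_I\subset P\subset E_I$. For $l=1,2$, let $\Pi_l$ be the orthogonal projection of $L^2(P)$ which averages in $s_l$. By (\ref{transport}) and the one-dimensional Poincar\'e inequality,
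$$\|\psi_j-\Pi_l\psi_j\|\leq\|\psi_j-\psi_{i_l}\|+\|\psi_{i_l}-\Pi_l\psi_{i_l}\|\leq\Delta_I+\sqrt8\,r^2 .$$
Hence (\ref{osc}) holds with the constant $\mu=\Pi_1\Pi_2\psi_j$.

\step{2: a chain of intervals} Set $a_0=0$. Given $a_p$, let $b_p\leq n$ be the largest index such that $J_p=[a_p,b_p]$ satisfies $|E_{J_p}|\geq\delta$. If $b_p=n$, we stop. Otherwise $|E_{J_p}|<\Lambda^2\delta$, and we let $a_{p+1}$ be the smallest index such that $I_p=[a_{p+1},b_p]$ satisfies $|E_{I_p}|\geq16\Lambda^2\delta$. Then
$$a_p<a_{p+1}\leq b_p<b_{p+1},\qquad I_p=J_p\cap J_{p+1},\qquad |E_{I_p}|<16\Lambda^4\delta\leq\pi/8 .$$
The construction stops at some $p=\bar p\leq n$.

For $j\in J_p$, let $\mu_p(j)$ be the mean value of $\psi_j$ on $\frac18E_{J_p}$. By (\ref{transport}),
$$|\mu_p(i)-\mu_p(j)|\leq K\Delta_{J_p}/\sqrt\delta\qquad\hbox{for }i,j\in J_p .$$
Both $E_{J_p}$ and $E_{J_{p+1}}$ are contained in $E_{I_p}$, so (\ref{osc}) gives
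$$|\mu_{p+1}(b_p)-\mu_p(b_p)|\leq K(\delta+\Delta_{J_p})/\sqrt\delta .$$
By (\ref{trud}), the numbers $\mu_0(0)$ and $\mu_{\bar p}(n)$ differ from $\av{\phi_0}{B}$ and $\av{\phi_n}{B}$ by at most $K\sqrt{\log(1/\delta)}$. Summing these inequalities, we see that (\ref{keyeq}) holds provided that each index belongs to at most $K\log(1/\delta)$ of the intervals $J_p$.

\step{3: the overlap of the chain} We use an elementary fact. If $Q'\subset Q$ are bounded, open, symmetric convex sets in the plane and $|Q'|>|Q|/2$, then $Q\subset4Q'$. Indeed, let $z=\lambda z'\in Q$ with $z'\in\partial Q'$ and $\lambda>0$, and let $\eta$ be the supremum of the distances from the points of $Q'$ to the line $\R z$. Then $|Q|\geq2|z|\eta$ and $|Q'|\leq4|z'|\eta$, so that $\lambda<4$.

Now suppose that $j\in J_p\cap J_{p+1}$ and $p+1<\bar p$. Put
$$S=E_{[a_{p+1},j]},\qquad Q=E_{[j,b_p]},\qquad Q'=E_{[j,b_{p+1}]} .$$
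By construction, $|S\cap Q|=|E_{I_p}|>16|E_{J_{p+1}}|=16|S\cap Q'|$. Thus $Q\not\subset4Q'$, and hence $|Q'|\leq|Q|/2$. On the other hand, $\delta\leq|E_{[j,b_p]}|\leq\pi$ as long as $j\in J_p$. So $j$ belongs to at most $2+\log_2(\pi/\delta)$ intervals. \hfill$\Box$

\section{Case of general flows: proofs of (\ref{mainA}) and (\ref{mainB})}\label{general}

In this section, constants depend only on $f$, $m$ and $\|q\|_{C^2}$.

\subsection{Curves which almost follow the flow}

For a $C^1$ curve $\gamma:[0,S]\to\R^3$, define
$$\ell(\gamma)=\int_0^S\Big(|\gamma'|+\frac1\epsilon\,|\gamma'\times q(\gamma)|\Big).$$
Motion along the streamlines, in either direction, is cheap for this length, and motion across them is expensive.

\begin{prop}\label{curves}
Let $\Theta$ be admissible for a unit vector $e$, and suppose that $|q|\geq m$ on $\gamma$. Then
\begin{equation}\label{curveeq}
|(\gamma(S)-\gamma(0))\cdot e|\leq C\sqrt{\E(\Theta)\log M}\,\big(1+M^{-1/8}\ell(\gamma)\big).
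\end{equation}
\end{prop}

\noindent\textbf{Proof.} Write $\E=\E(\Theta)\geq1$. The left-hand side is at most $\ell(\gamma)$, so we may assume that $M$ is large.

\step{1: discretization} Cut $\gamma$ into $n\leq\ell(\gamma)+1$ arcs of $\ell$-length at most $1$, with endpoints $x_0,\dots,x_n$. On one arc, write $\gamma'=\lambda q(\gamma)+\nu$ with $\nu\perp q(\gamma)$. Then $\int|\lambda|\leq1/m$ and $\int|\nu|\leq\epsilon/m$. If $s(t)$ is the primitive of $\lambda$ which vanishes at the beginning of the arc, the derivative of $X_{-s(t)}(\gamma(t))$ is $DX_{-s(t)}(\gamma(t))\,\nu(t)$. Hence there are times $s_j$ with
\begin{equation}\label{pseudo}
|s_j|\leq1/m,\qquad |x_{j+1}-X_{s_j}(x_j)|\leq C\epsilon .
\end{equation}

\step{2: cross-sections} Let $P_j:\R^2\to q(x_j)^\perp$ be a linear isometry multiplied by $|q(x_j)|^{-1/2}$. There are $s_*,\rho>0$, depending only on $m$ and $\|q\|_{C^2}$, such that the maps
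$$\Xi_j(s,y)=X_s(x_j+P_jy),\qquad |s|<s_*,\ |y|<\rho,$$
are diffeomorphisms onto their images, bounded in $C^2$ together with their inverses (up to translations). The flow preserves volume, so the Jacobian of $\Xi_j$ does not depend on $s$, and its absolute value is $1+O(|y|)$. Define
$$\phi_j(y)=\frac1{2s_*}\int_{-s_*}^{s_*}\Theta(\Xi_j(s,y))\,ds .$$
Then $\|\nabla\phi_j\|_{L^2(B_\rho)}\leq C\sqrt\E$.

By (\ref{pseudo}), for $|y|$ smaller than a fixed number we can write
$$X_{s_j}(x_j+P_jy)=\Xi_{j+1}(\sigma_j(y),F_j(y)),$$
where $\sigma_j$ and $F_j$ are bounded in $C^2$ and $|F_j(0)|\leq C\epsilon$. Conservation of volume gives $|\det DF_j(0)|=1+O(\epsilon)$. Let $L_j=DF_j(0)/|\det DF_j(0)|^{1/2}$ and $R=\sqrt\epsilon$. Then $|\det L_j|=1$, $\|L_j\|\leq C$, and
\begin{equation}\label{lin}
|F_j(y)-L_jy|\leq C\epsilon,\qquad |DF_j(y)-L_j|\leq CR\qquad\hbox{in }B_R .
\end{equation}
The numbers $\phi_j(y)$ and $\phi_{j+1}(F_j(y))$ are averages of $\Theta$ over two arcs of the same trajectory. Therefore
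$$|\phi_{j+1}(F_j(y))-\phi_j(y)|\leq\int_{-C}^{C}|q\cdot\nabla\Theta|(X_s(x_j+P_jy))\,ds .$$
Cutting the interval of integration into pieces of length $2s_*$, and using conservation of volume again, we see that the right-hand side is at most $C\|q\cdot\nabla\Theta\|_{L^2(\T^3)}\leq C\epsilon\sqrt\E$ in $L^2(B_R)$. By (\ref{lin}), the maps $(1-t)L_j+tF_j$, $0\leq t\leq1$, are uniformly bi-Lipschitz on $B_R$, and so
$$\|\phi_{j+1}\circ F_j-\phi_{j+1}\circ L_j\|_{L^2(B_R)}\leq C\epsilon\|\nabla\phi_{j+1}\|_{L^2(B_\rho)} .$$
Altogether,
$$\|\phi_{j+1}\circ L_j-\phi_j\|_{L^2(B_R)}\leq C\epsilon\sqrt\E .$$

\step{3: conclusion} The Dirichlet integral is invariant under dilations in the plane. Lemma \ref{key} thus applies to the functions $\phi_j(R\,\cdot)/(C\sqrt\E)$, with $\delta_j\leq C\epsilon/R=C\sqrt\epsilon$. We choose $\delta=\sqrt\epsilon\log M$ and get
$$|\av{\phi_n}{B_R}-\av{\phi_0}{B_R}|\leq C\sqrt{\E\log M}\,\big(1+n\epsilon^{1/4}\big).$$
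By (\ref{trud}), the mean values of $\phi_j$ on $B_R$ and on $B_\rho$ differ by at most $C\sqrt{\E\log M}$. By the Poincar\'e inequality on $\T^3$, the latter differs from $x_j\cdot e+\int_{\T^3}\chi$ by at most $C\sqrt\E$. Since $\epsilon^{1/4}=M^{-1/8}$, this proves (\ref{curveeq}). \hfill$\Box$

\subsection{Proof of Theorem \ref{thmB}}

The curve $\gamma(t)=X_t(x)$, $0\leq t\leq T$, satisfies $\ell(\gamma)\leq T\|q\|_\infty$. Apply Proposition \ref{curves} to the function $\Theta$ of Proposition \ref{front}. This gives (\ref{mainB}). The last assertion follows by letting $T\to+\infty$ along a suitable sequence. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmA}}

For $p\in\R^3$, let $\Sigma(p)$ be the infimum of $\E(\Theta)$ over the functions admissible for $p$. Smooth functions give the same infimum. The function $\Sigma$ is a quadratic form, $\Sigma(p)\geq|p|^2$, and by Proposition \ref{front},
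\begin{equation}\label{cSigma}
c_M(e)\geq\sqrt{\frac{\Sigma(e)}{C\log M}}\qquad\hbox{for all unit vectors }e .
\end{equation}

Let $(p_1,p_2,p_3)$ be a positively oriented orthonormal basis of eigenvectors of $\Sigma$, with eigenvalues $\sigma_1,\sigma_2,\sigma_3$. Choose smooth functions $\Theta_i$, admissible for $p_i$, with $\E(\Theta_i)\leq2\sigma_i$. The field
$$J=\nabla\Theta_1\times\nabla\Theta_2$$
is smooth, periodic and divergence-free. An integration by parts shows that $\int_{\T^3}J=p_1\times p_2=p_3$. Moreover,
$$J\times q=(q\cdot\nabla\Theta_1)\nabla\Theta_2-(q\cdot\nabla\Theta_2)\nabla\Theta_1 ,$$
and so
\begin{equation}\label{J}
\int_{\T^3}\Big(|J|+\frac1\epsilon|J\times q|\Big)\leq6\sqrt{\sigma_1\sigma_2}.
\end{equation}

Let $\gamma_x:[0,S]\to\R^3$ be the integral curve of $J$ starting at $x$. Since $|q|\geq m$ everywhere, Proposition \ref{curves} applies to $\gamma_x$ and $\Theta_3$. We integrate (\ref{curveeq}) over $x\in\T^3$. The flow of $J$ preserves volume, so (\ref{J}) gives
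$$S=\int_{\T^3}(\gamma_x(S)-x)\cdot p_3\,dx\leq C\sqrt{\sigma_3\log M}\,\big(1+M^{-1/8}S\sqrt{\sigma_1\sigma_2}\big).$$
Dividing by $S$ and letting $S\to+\infty$, we obtain
\begin{equation}\label{det}
\sqrt{\det\Sigma}\geq\frac{M^{1/8}}{C\sqrt{\log M}} .
\end{equation}

By (\ref{cSigma}), the set $\mathcal W_M$ contains an ellipsoid of volume $\frac{4\pi}3(C\log M)^{-3/2}\sqrt{\det\Sigma}$. Also, $\Sigma(e_1)\Sigma(e_2)\Sigma(e_3)\geq\det\Sigma$ for every orthonormal basis, by Hadamard's inequality. Both inequalities in (\ref{mainA}) now follow from (\ref{det}). \hfill$\Box$

\section{Case of a periodic ballistic orbit: proof of (\ref{mainC})}\label{periodic}

Let $c=c_M(e)$, and let $\Theta=x\cdot e+\chi$ be given by Proposition \ref{front}, with $\int_{\T^3}\chi=0$. Constants may now depend on $q$, $f$, $e$ and the orbit. Since $c\geq1/C$, we may assume that $M$ is large. We may also assume that $T$ is the least period of the orbit in $\T^3$.

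\step{1: an inequality on a cross-section} Let $\iota:U\to\T^3$ be a smooth parametrization of a small disc transverse to the flow, with $\iota(0)=x_0$. Let $F$ be the return map to a slightly larger disc and $T(y)$ the return time. The map $F$ fixes $0$ and preserves the flux of $q$, which is a smooth positive area form $\omega(y)\,dy$. The map
$$\Xi(s,y)=X_{sT(y)}(\iota(y)),\qquad 0\leq s<1,\ y\in U,$$
is one-to-one, and its volume element is $T(y)\omega(y)\,ds\,dy$.

Fix a smooth $\beta$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For a smooth $W$ supported in a fixed small neighbourhood of $0\in U$, define
$$w(\Xi(s,y))=(1-\beta(s))\,W(y)+\beta(s)\,W(F(y)),$$
and $w=0$ elsewhere. Then $w\in C^\infty(\T^3)$, and
$$\int_{\T^3}w\,q\cdot e=\int_UW\kappa,\qquad \int_{\T^3}\chi\,q\cdot\nabla w=\int_U(W\circ F-W)\,\hat\chi .$$
Here $\kappa$ is a smooth function which does not depend on $W$, with $\kappa(0)=\omega(0)\,\mathbf k\cdot e\neq0$, and $\hat\chi=\omega\int_0^1\beta'(s)\chi(\Xi(s,\cdot))\,ds$. Integrating by parts, we also have
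$$\int_{\T^3}w\,q\cdot e=\int_{\T^3}\chi\,q\cdot\nabla w+\frac1M\int_{\T^3}\Big(\nabla w\cdot\nabla\Theta+w\,(\Delta\Theta+Mq\cdot\nabla\Theta)\Big).$$
Put $\Gamma=\int_0^1|\nabla\Theta|(\Xi(s,\cdot))\,ds$. Proposition \ref{front} gives
\begin{equation}\label{basic}
\Big|\int_UW\kappa\Big|\leq\Big|\int_U(W\circ F-W)\hat\chi\Big|+\frac CM\int_U\big(|\nabla W|+|\nabla W|\circ F\big)\Gamma+\frac{Cc}M\|W\|_\infty .
\end{equation}
It also gives
\begin{equation}\label{hat}
|\nabla\hat\chi|\leq C(1+|\hat\chi|+\Gamma),\qquad \|\hat\chi\|_{W^{1,1}(U)}\leq Cc,\qquad \Gamma\leq c\,\hat Z\hat G,
\end{equation}
where $\hat Z$ and $\hat G$ are the quadratic means in $s$ of $Z\circ\Xi$ and $G\circ\Xi$, so that $\|\hat Z\|_{H^1(U)}+\|\hat G\|_{L^2(U)}\leq C$.

By property (i), $\|\hat\chi\|_{H^1(U)}+\|\Gamma\|_{L^2(U)}\leq Cc\sqrt{\log M}$. If $\|\cdot\|_*$ is the norm of the dual of $H^1(U)$, then (\ref{basic}) implies
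\begin{equation}\label{crude}
\Big|\int_UW\kappa\Big|\leq Cc\sqrt{\log M}\Big(\|W\circ F-W\|_*+\frac{\|\nabla W\|_2+\|W\|_\infty}M\Big).
\end{equation}
Applying this to $W+W\circ F$, we see that (\ref{crude}) also holds for $F^2$, with a weight whose value at $0$ is $2\kappa(0)$.

We shall use two more facts. By (\ref{trud}), a bounded function $V$ supported in a set of area at most $\alpha\leq1/2$ satisfies
\begin{equation}\label{small}
\|V\|_*\leq C\alpha\sqrt{\log(1/\alpha)}\,\|V\|_\infty .
\end{equation}
Next, let $H$ be smooth and let $\mathcal L$ be the part of $\{\epsilon<H<2\epsilon\}$ lying in a fixed compact subset of $U$. On the layer, $\nabla H$ is the gradient of $\min((H-\epsilon)_+,\epsilon)$, which is bounded by $\epsilon$. An integration by parts against a cut-off gives
\begin{equation}\label{trace}
\int_{\mathcal L}|\nabla H|^2|\phi|\leq C\epsilon\,\|\phi\|_{W^{1,1}(U)} .
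\end{equation}

Below, $\psi\geq0$ is a fixed non-zero function in $C_c^\infty((1,2))$, and $\zeta\geq0$ is a smooth cut-off with small support, equal to $1$ near $0\in\R^2$. Since $\det DF(0)=1$, the matrix $DF(0)$ is hyperbolic, or is conjugate to a rotation, or is plus or minus a non-trivial unipotent matrix. We treat these cases in turn. The chart $\iota$ is at our disposal.

\step{2: the hyperbolic case} By Sternberg's theorem \cite{St} (see also \cite{BLW}), a smooth area-preserving map near a hyperbolic fixed point is smoothly conjugate to a map in Birkhoff normal form. So we may choose the chart in such a way that $H=y_1y_2$ satisfies $H\circ F=H$. Take
$$W=\epsilon^{-1}\psi'(H/\epsilon)\,\zeta .$$
Then $\int W\kappa=\int\psi'(s)\,\mathcal N(\epsilon s)\,ds$, where
$$\mathcal N(a)=\int_\R(\zeta\kappa)\Big(y_1,\frac a{y_1}\Big)\frac{dy_1}{|y_1|}=2\kappa(0)\log\frac1a+\mathcal N_0+O(\sqrt a)\qquad\hbox{as }a\to0^+ ,$$
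for some constant $\mathcal N_0$. To see this, split the hyperbola $\{H=a\}$ into four arcs at the points $\pm(\sqrt a,\sqrt a)$. On each arc, replacing the smaller coordinate by $0$ causes an error $O(\sqrt a)$. Since $\int\psi'=0$, we obtain
$$\int_UW\kappa\longrightarrow2\kappa(0)\int\frac{\psi(s)}s\,ds\neq0\qquad\hbox{as }M\to+\infty .$$

We now bound the right-hand side of (\ref{basic}). We have $|\nabla H|=|y|$, and $|y|\geq\sqrt{2\epsilon}$ on $\mathcal L$. Hence
$$\frac1M\big(|\nabla W|+|\nabla W|\circ F\big)\leq C|y|\,\mathbf 1_{\mathcal L},\qquad \frac1M\|W\|_\infty\leq C\epsilon .$$
By (\ref{hat}) and (\ref{trace}),
$$\int_{\mathcal L}|y|\,\Gamma\leq c\Big(\int_{\mathcal L}|y|^2\hat Z^2\Big)^{1/2}\|\hat G\|_2\leq Cc\sqrt\epsilon .$$
Finally,
\begin{equation}\label{Y}
W\circ F-W=Y\cdot\nabla\big[\psi(H/\epsilon)\big],\qquad Y=(\zeta\circ F-\zeta)\frac{\nabla H}{|\nabla H|^2}.
\end{equation}
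The field $Y$ is smooth, independent of $M$, and compactly supported away from $0$. Integrating by parts and using (\ref{hat}) and (\ref{trace}), we get
$$\Big|\int_U(W\circ F-W)\hat\chi\Big|\leq C\int_{\mathcal L}\big(|y|^2(1+|\hat\chi|)+|y|\,\Gamma\big)\leq Cc\sqrt\epsilon .$$
Thus (\ref{basic}) gives $1\leq Cc\sqrt\epsilon$, which is (\ref{mainC}).

\step{3: the case of a rotation} Choose the chart so that $DF(0)$ is a rotation. Then $|F(y)|=|y|+O(|y|^2)$. Take
$$W=r^{-2}\psi(|y|/r),\qquad r=M^{-1/3}.$$
The integral $\int W\kappa$ has a non-zero limit. The function $W\circ F-W$ is $O(1/r)$ and is supported in $B_{3r}$, so its norm $\|\cdot\|_*$ is $O(r\sqrt{\log M})$ by (\ref{small}). Also $\|\nabla W\|_2+\|W\|_\infty\leq Cr^{-2}=CMr$. By (\ref{crude}), $c\geq M^{1/3}/(C\log M)$.

\step{4: the unipotent case} Replacing $F$ by $F^2$ if necessary, we assume that $DF(0)$ is unipotent and is not the identity. Call a function \emph{flat} if it vanishes to infinite order at $0$.

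In a chart where $\omega=1$, the Taylor series of $F$ is the time-one map of a formal Hamiltonian field with non-zero nilpotent linear part. This is Takens' normal form (see \cite{GG}); the field is the logarithm of the unipotent automorphism $\phi\mapsto\phi\circ F$ of each space of jets. By Borel's lemma there is a smooth function $H$, with $H(0)=0$, $\nabla H(0)=0$ and Hessian of rank one at $0$, such that
\begin{equation}\label{H}
H\circ F-H\hbox{ is flat},\qquad |F(y)-y|\leq C|\nabla H(y)|+O(|y|^j)\quad\hbox{for every }j .
\end{equation}
These properties do not depend on the chart. By the splitting lemma, we can change the chart and the sign of $H$ so that $H=y_2^2+V(y_1)$ with $V=O(y_1^3)$. If $V$ is not flat, a change of $y_1$ turns it into $\pm y_1^n$. If $V$ is flat, we can discard it without affecting (\ref{H}). Two cases remain. In both, $W$ will be supported in a ball whose radius is a negative power of $M$. The flat terms then contribute $O(M^{-j})$ for every $j$, and we omit them.

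\medskip
\underline{\textit{Case 1:}} $H=y_2^2\pm y_1^n$ with $n\geq3$. Take
$$W=\epsilon^{-1}\psi'(H/\epsilon)\,\zeta(y/r),\qquad r=\epsilon^{1/(36n)} .$$
Because $n\geq3$, the set $\{1<H<a\}\subset\R^2$ has finite area. By homogeneity, this area is $\alpha\,(a^{1/2+1/n}-1)$ for some $\alpha>0$. The substitution $y=(\epsilon^{1/n}z_1,\epsilon^{1/2}z_2)$ and dominated convergence give
$$\epsilon^{1/2-1/n}\int_UW\kappa\longrightarrow\kappa(0)\,\alpha\Big(\frac12+\frac1n\Big)\int\psi'(a)\,a^{1/n-1/2}\,da\neq0 .$$
So $|\int W\kappa|\geq\epsilon^{-1/6}/C$. By (\ref{trace}) with $\phi=1$, we have $\|\nabla W\|_2+\|W\|_\infty\leq C\epsilon^{-3/2}=CM\sqrt\epsilon$.

Formula (\ref{Y}) holds with $\zeta(\cdot/r)$ in place of $\zeta$. On the support of $Y$, we have $|y|\geq r/C$ and $|\nabla H|\geq r^{n-1}/C$. Therefore $\|Y\|_{C^1}\leq Cr^{-2n}$ and, by (\ref{trace}), the part of $\mathcal L$ in this support has area at most $C\epsilon r^{-2n}$. An integration by parts gives
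$$\|W\circ F-W\|_*\leq C\sqrt\epsilon\,r^{-3n}=C\epsilon^{5/12}.$$
By (\ref{crude}), $c\geq\epsilon^{-7/12}/(C\sqrt{\log M})=M^{7/24}/(C\sqrt{\log M})$.

\medskip
\underline{\textit{Case 2:}} $H=y_2^2$. Take
$$W=\psi(H/\rho^2)\,\zeta(y/r),\qquad \rho=M^{-1/3},\quad r=M^{-1/24}.$$
Then $|\int W\kappa|\geq r\rho/C$ and $\|\nabla W\|_2+\|W\|_\infty\leq C\sqrt{r/\rho}$. By (\ref{H}), the function $W\circ F-W$ is $O(\rho/r)$ and is supported in a set of area $O(r\rho)$. By (\ref{small}) and (\ref{crude}),
$$1\leq Cc\sqrt{\log M}\Big(\frac\rho r\sqrt{\log M}+\frac1{Mr^{1/2}\rho^{3/2}}\Big)\leq Cc\,M^{-7/24}\log M .$$

In all the non-hyperbolic cases we have found $c\geq M^{7/24}/(C\log M)$. Since $7/24>1/4$, the proof of Theorem \ref{thmC} is complete. \hfill$\Box$

\section{Optimality of the exponent and of the dimension: proof of Theorem \ref{thmD}}

\step{1: an upper bound} Every $f$ lies below a KPP nonlinearity $f_0u(1-u)$, with $f_0>0$ a constant. By (\ref{minmax}), it is enough to treat the latter. Let $\Theta-x\cdot e$ be smooth and periodic. Suppose that $Mq\cdot\nabla\Theta=\nabla\cdot V$ for a periodic field $V$, and that
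\begin{equation}\label{hardy}
\int_{\T^N}\big(|\nabla\Theta|^2+|V|^2\big)\varphi^2\leq K\|\varphi\|^2_{H^1(\T^N)}\qquad\hbox{for all }\varphi\in H^1(\T^N).
\end{equation}
We claim that $c_M(e)\leq C\sqrt K$. Write the eigenfunction in (\ref{kpp}) as $e^{\lambda\Theta}\varphi$, with $\varphi$ periodic and $\|\varphi\|_2=1$. Multiplying its equation by $e^{-\lambda\Theta}\varphi$ and integrating over $\T^N$, we find
\begin{align*}
k(\lambda)&=f_0-\|\nabla\varphi\|_2^2+\lambda^2\int|\nabla\Theta|^2\varphi^2-2\lambda\int\varphi\,V\cdot\nabla\varphi\\
&\leq f_0-\frac12\|\nabla\varphi\|_2^2+2\lambda^2K\big(1+\|\nabla\varphi\|_2^2\big).
\end{align*}
For $\lambda=1/(2\sqrt K)$, this gives $k(\lambda)\leq f_0+1/2$. The claim follows from (\ref{kpp}).

\step{2: the flow} Let $n=N-2$, and write $x=(x_1,y,z)$ with $y\in[-\frac12,\frac12]^n$ and $r=|y|$. Let $\eta=\eta(r)$ be smooth, equal to $1$ for $r\leq1/8$ and to $0$ for $r\geq1/4$. Put $S(z)=\sin2\pi z$, and extend periodically the field
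$$q=\big(\eta S'(z),\ \eta S'(z)\,y,\ -S(z)\,\nabla_y\cdot(\eta y)\big).$$
It is smooth and satisfies (\ref{cq}). The line $\{y=0,\ z=0\}$ is a hyperbolic periodic orbit, travelled at speed $2\pi$.

\step{3: the function $\Theta$} Choose a smooth $\beta$, equal to $0$ near $0$ and to $1$ on $[1,+\infty)$, with $\int_0^1(1-\beta(s))s^{n-1}ds=0$. Then $1-\beta(|y|)=\nabla\cdot Y(y)$ for a smooth radial field $Y$ supported in the closed unit ball of $\R^n$. Let $\zeta(r)$ be smooth, equal to $1$ for $r\leq1/4$ and to $0$ for $r\geq1/3$. Define
$$\Theta=x_1-\int_0^r\zeta(s)\,\beta(s/\epsilon)\,\frac{ds}s .$$
The integral is constant for $r\geq1/3$, so it extends periodically. If $\epsilon\leq1/8$, then $q\cdot\nabla\Theta=S'(z)(1-\beta(r/\epsilon))$. Hence
$$Mq\cdot\nabla\Theta=\nabla\cdot V,\qquad V=\epsilon^{-1}S'(z)\,\big(0,Y(y/\epsilon),0\big),$$
and
$$|\nabla\Theta|^2+|V|^2\leq\frac C{(r+\epsilon)^2}.$$
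We check (\ref{hardy}) in the variable $y$.

If $n=1$, the embedding of $H^1$ in $L^\infty$ gives $K=C/\epsilon$. If $n=2$, the Hardy inequality with weight $r^{-2}\log^{-2}(2/r)$ gives $K=C\log^2(2/\epsilon)$. If $n\geq3$, the usual Hardy inequality gives $K=C$. Step 1 yields the three bounds of Theorem \ref{thmD}. \hfill$\Box$

\begin{remark}\label{remlast}\rm
Let $N=3$, and suppose that $q$ is supported in a ball of radius less than $1/2$ inside each cell. For every $e$ there is an admissible $\Theta$ which is constant on each of these balls. Step 1 applies with $V=0$, so all the speeds stay bounded. Thus Theorem \ref{thmA} needs some assumption on the zeros of $q$.

Next, write $x=(x_1,y)$ with $y\in[-\frac12,\frac12]^2$, and let $q=(w(|y|),\eta(|y|)y^\perp)$ be smooth. Here $\eta>0$ exactly on $[0,1/4)$, and $w$ has zero mean, with $w(0)\neq0$ and $w=1$ for $|y|\geq1/8$. This flow has no stagnation point. The same argument shows that $c_M(e)$ is bounded for every $e$ orthogonal to the $x_1$-axis. So the growth in (\ref{mainA}) can come from a single axis.
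\end{remark}

\end{document}
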